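\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{conj}{Embedding Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
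\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title{An obstruction to admissible injective embeddings of mod-$p$ representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50 (primary), 11F70, 14G45 (secondary)}

\begin{abstract}
Let $G$ be a $p$-adic reductive group. Following an expectation of Emerton and Pa\v{s}k\={u}nas, Kozio\l{} conjectured that an admissible mod-$p$ representation of $G$ with a central character embeds into an admissible representation which is injective over an Iwahori subgroup. This is known in semisimple rank at most one. We show that it is false for every $G$ of larger semisimple rank which has an isotropic, non-quasi-split simple factor, for instance for $\GL_3(D)$ with $D$ a noncommutative division algebra. In fact, we construct an explicit admissible representation which has no nonzero map to any admissible representation injective over a compact open subgroup. The obstruction comes from a Liouville theorem for endomorphisms of such representations, which we prove using the Fargues--Fontaine curve.
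\end{abstract}

\maketitle

\section{Introduction}

Admissible representations which are injective over a compact open subgroup play the role of free modules in the mod-$p$ representation theory of $p$-adic groups. Spaces of mod-$p$ automorphic forms on definite groups have this property, and so do the representations inside which Pa\v{s}k\={u}nas \cite{Pas} and Breuil--Pa\v{s}k\={u}nas \cite{BP} find supersingular representations of $\GL_2(F)$. It is a basic question whether there are enough of them.

To state the question, let $F$ be a finite extension of $\bbQ_p$, let $\mathbf{G}$ be a connected reductive $F$-group, and put $G = \mathbf{G}(F)$. Let $I$ be an Iwahori subgroup, with pro-$p$ radical $I_1$. Choose elements $z_1, \ldots, z_s$ of the connected center which form a basis modulo its maximal compact subgroup. Representations are smooth, with coefficients in a finite field $C$ of characteristic $p$.

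\begin{conj}[{\cite[Conj.~3.1]{Koz}}]
Let $\pi$ be an admissible $G$-representation on which each $z_i$ acts by a scalar. Then $\pi$ embeds into an admissible $G$-representation $A$, on which the $z_i$ act by the same scalars, such that $A|_I$ is injective.
\end{conj}

Emerton and Pa\v{s}k\={u}nas proved a result of this kind for $\GL_2(F)$ \cite[Thm.~3.4]{EP}. From it they deduced, for that group, Emerton's conjecture \cite[Conj.~3.7.2]{EmII} that the higher ordinary parts are derived functors on locally admissible representations. In the closing remark of \cite{EP} they express a strong belief that the embedding theorem has an analogue for other groups, and propose this as a route to Emerton's conjecture. Kozio\l{} proved the Embedding Conjecture in semisimple $F$-rank at most one \cite[Thm.~A.2]{Koz}, and assumed it in higher rank in order to relate ordinary parts to pro-$p$-Iwahori cohomology. Hoff--Meier--Spie\ss{} \cite{HMS} have since proved a variant of Emerton's conjecture in the category of all smooth representations, where admissible embeddings are not needed. To our knowledge, the Embedding Conjecture itself had not been decided for any group of semisimple rank at least two.

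Our main result disproves it. Let $B = Z \ltimes U$ be a minimal parabolic subgroup of $G$.

\begin{thm}\label{main}
Suppose $\mathbf{G}$ has semisimple $F$-rank at least $2$, and has an $F$-simple factor which is isotropic and not quasi-split. Then there is a discrete cocompact abelian subgroup $\Gamma \subset Z$, containing $z_1, \ldots, z_s$, such that the admissible representation $\pi := \cC^\infty(\Gamma U \backslash G, C)$ satisfies
$$\Hom_G(\pi, A) = 0$$
for every admissible $G$-representation $A$ which is injective over some compact open subgroup. In particular, the Embedding Conjecture is false for $G$.
\end{thm}

There is no condition on $p$ or $F$. The theorem applies to every simple group of rank at least two which is not quasi-split, and to $\GL_m(D)$ for all $m \geq 3$ and all central division algebras $D \neq F$. For $\GL_3(D)$ one can take
\begin{equation}\label{explicit}
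\Gamma = \big\langle \diag(\varpi, \varpi, \varpi),\ \diag(\varpi, 1, 1),\ \diag(\exp(Y_1), 1, \varpi) \big\rangle,
\end{equation}
where $\varpi$ is a uniformizer of $F$ and $Y_1$ is any noncentral element of $p^2\cO_D$.

In rank one, the construction of \cite{Koz} bounds $\dim_C A^{I_1}$ in terms of $\dim_C \pi^{I_1}$. For the groups above there is no such bound, even for principal series.

\begin{cor}\label{nobound}
Let $\mathbf{G}$ be as in Theorem \ref{main}. There are finite-dimensional representations $\sigma_1 \subset \sigma_2 \subset \cdots$ of $Z$ with $\dim_C \Ind_B^G(\sigma_j)^{I_1}$ bounded, and with the following property. For each $r$, only finitely many of the $\Ind_B^G(\sigma_j)$ embed into a $G$-representation $A$ such that $A|_{I_1}$ is injective and $\dim_C A^{I_1} \leq r$.
\end{cor}

Let us explain the proof and the contents of the article. Ordinary parts reduce Theorem \ref{main} to a Levi subgroup $M$ of semisimple rank one. There the Embedding Conjecture is true, but the center of $M$ now provides an extra endomorphism. We show that an embedding cannot be compatible with this endomorphism (Theorem \ref{rankone}).

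The main step, in Section \ref{sec:liouville}, concerns a locally nilpotent endomorphism $b$ of an admissible representation $A$ which is injective over a compact open subgroup. We test $b$ against characters $X$ of the Lie algebra with values in a perfectoid field of characteristic $p$. To a finite precision, $X$ defines a character of a small congruence subgroup. We call $X$ \emph{null} if, roughly, the spectral radius of $b$ on the corresponding eigenspaces is zero. Admissibility shows that $X$ is null if its orbit accumulates at the trivial character. Now $X$ may be viewed as a section of a vector bundle on the Fargues--Fontaine curve, and we prove that nullity is preserved by certain \emph{meromorphic} unipotent gauge transformations (Theorem \ref{liouville}). These transformations come in families over an affine line. Injectivity makes the matrix entries of $b^N$ into bounded analytic functions on a cover of this line, and the three circles theorem applies to them.

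In Section \ref{sec:nonqs} we use the hypothesis that the group is not quasi-split. The Lie algebra of its anisotropic kernel has no nonzero nilpotent elements, but it acquires nilpotent sections on the curve. With these we construct a null character which detects the endomorphism coming from $\Gamma$. The construction requires three matrix identities, given in Appendix \ref{app}. Section \ref{sec:examples} contains examples and the proof of Corollary \ref{nobound}.

Passing from characters of a Lie lattice to characters of a congruence subgroup is the idea of Howe's Kirillov theory \cite{Howe}. Perfectoid geometry is applied to Iwasawa modules in, for example, \cite{BHHKMSS}, and Higgs fields on the Fargues--Fontaine curve are studied in \cite{Fong}. We use no results from these papers. A complex analogue of our main step is Vesentini's theorem that the logarithm of the spectral radius is subharmonic \cite{Ves}.

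Two limitations should be noted. Our method says nothing about quasi-split groups, where $Z$ is a torus. Also, $\pi$ is not finitely generated, and Theorem \ref{main} does not decide Emerton's conjecture or \cite[Conj.~3.3]{Koz}. It does rule out the general embedding theorem from which they were expected to follow.

\section{Notation}

\subsection{Groups}
Algebraic groups are written in boldface, and their groups of rational points in ordinary type. We fix a maximal split torus $\mathbf{S}$ of $\mathbf{G}$, with centralizer $\mathbf{Z}$, and a minimal parabolic subgroup $\mathbf{B} = \mathbf{Z} \ltimes \mathbf{U}$. A standard parabolic subgroup is written $\mathbf{P} = \mathbf{M} \ltimes \mathbf{N}$, with opposite $\mathbf{P}^- = \mathbf{M} \ltimes \mathbf{N}^-$, and $U_M := U \cap M$. The symbol $\cC^\infty$ denotes locally constant functions, on which groups act by right translation.

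\subsection{Representations}
We call a smooth representation of a $p$-adic Lie group \emph{locally injective} if its restriction to some compact open subgroup $K$ is an injective smooth $K$-representation. It is then injective over every closed subgroup of $K$ \cite[Prop.~2.1.11]{EmII}.

\begin{lemma}\label{ord}
Let $A$ be an admissible, locally injective $G$-representation. Then $\Ord_{P^-}^G(A)$ is an admissible, locally injective $M$-representation, and
$$\Hom_G(\Ind_P^G(\tau), A) \cong \Hom_M(\tau, \Ord_{P^-}^G(A))$$
for every admissible $M$-representation $\tau$.
\end{lemma}

\begin{proof}
Admissibility and the adjunction are \cite[Thms.~3.3.3, 4.4.6]{EmI}. Suppose $A|_K$ is injective, and put $M_0 = K \cap M$ and $N_0^- = K \cap N^-$. Then $A$ is injective over $M_0N_0^-$, so $A^{N_0^-}$ is injective over $M_0$. As an $M_0$-representation, $\Ord_{P^-}^G(A)$ is the direct limit of copies of $A^{N_0^-}$ along a Hecke operator (see \cite[\S 3.1.1]{Koz}). A direct limit of injective $M_0$-representations is injective \cite[Prop.~2.1.3]{EmII}.
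\end{proof}

\subsection{The Fargues--Fontaine curve}\label{curve}
Let $E$ be a finite extension of $\bbQ_p$. Let $\Omega$ be an algebraically closed field of characteristic $p$, complete for a real valuation $\val$ whose value group contains $\bbQ$. Fix embeddings of $C$ and of the residue field of $E$ into $\Omega$. For $\lambda > 0$ put $\fp_\lambda := \{x \in \cO_\Omega : \val(x) \geq \lambda\}$.

For a perfectoid $\Omega$-algebra $R$, let $\cX_R$ be the relative Fargues--Fontaine curve over $E$, and set
$$\bbB_k(R) := \textnormal{H}^0(\cX_R, \cO(k)), \qquad \bbB_k := \bbB_k(\Omega).$$
The graded ring $\bigoplus_{k \geq 0} \bbB_k$ is a domain. A nonzero $t \in \bbB_1$ has a single, simple zero on $\cX_\Omega$, whose residue field is an algebraically closed untilt $\Omega^\sharp$ of $\Omega$ over $E$ \cite{FF}. We trivialize $\cO(1)$ near this zero, and write $R^\sharp$ for the untilt of $R$ over $\Omega^\sharp$. Valuations are normalized by $\val(x^\sharp) = \val(x)$.

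\begin{lemma}\label{ff}
\begin{enumerate}
\item[(a)] $\bbB_0(R)$ is the ring of continuous functions $|\mathrm{Spa}(R, R^\circ)| \to E$.
\item[(b)] There are $\bbQ_p$-linear maps $\psi : \bbB_1(R) \to 1 + R^{\circ\circ}$, functorial in $R$, such that $\psi(Ew) \neq \{1\}$ for every nonzero $w \in \bbB_1$.
\item[(c)] For $k \geq 1$ the sequence $0 \to \bbB_{k-1}(R) \xrightarrow{t} \bbB_k(R) \to R^\sharp$ is exact. The last map is surjective if every finite \'etale cover of $R^\sharp$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Prop.~II.2.5(ii)]{FS}. By \cite[Prop.~II.2.2]{FS}, $\bbB_1(R)$ is the group of points of the universal cover of a Lubin--Tate group for $E$, and the map to $R^\sharp$ is its logarithm.

For $E = \bbQ_p$ this gives an isomorphism $\bbB_1(R) \cong 1 + R^{\circ\circ}$. In general, $\cX_R$ is the base change to $E$ of the curve over $\bbQ_p$. The pullback of $\cO(1)$ from the latter to $\cX_\Omega$ has positive degree, so it contains a copy of $\cO(1)$. We obtain functorial $E$-linear maps $\bbB_1(R) \to E \otimes_{\bbQ_p} (1 + R^{\circ\circ})$, injective for $R = \Omega$. Composing with the trace of $E/\bbQ_p$ gives (b).

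Exactness in (c) follows from \cite[Prop.~II.2.3]{FS}. For $k = 1$, every sufficiently small element of $R^\sharp$ is the logarithm of a point of the Lubin--Tate group. Dividing a point by a uniformizer defines a finite \'etale cover, so under our hypothesis the point lifts to the universal cover. Surjectivity follows by $E$-linearity. For $k > 1$, multiply by an element of $\bbB_{k-1}$ which does not vanish at the zero of $t$.
\end{proof}

Put $\bbB_{\mathrm{e}}(R) := \bigcup_k t^{-k}\bbB_k(R)$. Let $\bbB_\dR^+(R)$ be the ring of functions on the completion of $\cX_R$ along $t = 0$, and put $\bbB_\dR(R) := \bbB_\dR^+(R)[1/t]$. By (c), for $j \geq 0$ an element of $t^{-k}\bbB_{k+j}(R)$ whose image lies in $\bbB^+_\dR(R)$ belongs to $\bbB_j(R)$. If every finite \'etale cover of $R^\sharp$ splits, induction on the order of the pole gives
\begin{equation}\label{fundamental}
\bbB_\dR(R) = \bbB_\dR^+(R) + \bbB_{\mathrm{e}}(R).
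\end{equation}

\section{A Liouville theorem}\label{sec:liouville}

In this section $H$ is the group of $F$-points of a linear algebraic group of positive dimension, with Lie algebra $\fh$. We fix an admissible, locally injective $H$-representation $A$ and a locally nilpotent endomorphism $b \in \End_H(A)$.

\subsection{Preliminaries}

\subsubsection{Characters of the Lie algebra}
Fix a faithful representation of the algebraic group. Choose a $\bbZ_p$-lattice $\Lambda \subset \fh$, consisting of matrices divisible by $p^2$, with $[\Lambda, \Lambda] \subset p^2\Lambda$. The groups $H_n := \exp(p^n\Lambda)$, for $n \geq 0$, are uniform open subgroups of $H$.

Let $\fX$ be the group of continuous homomorphisms $X : \fh \to 1 + \Omega^{\circ\circ}$. The group $H$ acts on it by $(gX)(Y) = X(\Ad(g)^{-1}Y)$. Put
$$\val(X) := \min_{Y \in \Lambda} \val(X(Y) - 1) > 0.$$
The minimum may be taken over a basis of $\Lambda$. Since $\Omega$ has characteristic $p$, we have $X(p^nY) - 1 = (X(Y) - 1)^{p^n}$. By the Campbell--Hausdorff formula, $\log(hh') \equiv \log h + \log h'$ modulo $p^{2n}\Lambda$ for $h, h' \in H_n$. Therefore
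\begin{equation}\label{character}
h \longmapsto X(\log h) \ \textnormal{ is a smooth character } H_n \to (\cO_\Omega/\fp_{\lambda p^n})^\times \ \textnormal{ if } \lambda \leq p^n\val(X).
\end{equation}
For any $\lambda > 0$, define
$$A_n(X, \lambda) := \big\{ w \in A \otimes_C \cO_\Omega/\fp_{\lambda p^n} \ :\ hw = X(\log h)w \textnormal{ for all } h \in H_n \big\}.$$

\begin{defn}
Let $m$ be a positive integer and $\lambda > 0$. A subset $\Sigma \subset \fX$ has \textbf{type $(m, \lambda)$} if there is an $n_0$ such that $b^{mp^n}$ annihilates $A_n(X, \lambda)$ for all $n \geq n_0$ and all $X \in \Sigma$. A character $X$ is \textbf{null} if for every $\rho > 0$ there is an $m$ such that $\{X\}$ has type $(m, \rho m)$.
\end{defn}

\begin{lemma}\label{types}
\begin{enumerate}
\item[(a)] If $\{X\}$ has type $(m, \lambda)$, then so does $\{X' : \val(X'X^{-1}) \geq \lambda\}$.
\item[(b)] Let $\cK \subset H$ be compact, and choose $j \geq 0$ with $\Ad(g)^{\pm 1}(p^j\Lambda) \subset \Lambda$ for all $g \in \cK$. If $\Sigma$ has type $(m, \lambda)$, then $\cK\Sigma$ has type $(mp^j, \lambda p^j)$. Moreover $\val(gX) \geq p^{-j}\val(X)$ for $g \in \cK$ and $X \in \fX$.
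\item[(c)] If $\sup_{g \in H} \val(gX) = \infty$, then $X$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For such $X'$ we have $A_n(X', \lambda) = A_n(X, \lambda)$.

(b) For $g \in \cK$ we have $gH_{n+j}g^{-1} \subset H_n$, so $g^{-1}A_n(gX, \lambda p^j) \subset A_{n+j}(X, \lambda)$. The first claim follows because $b$ commutes with $g$. The second is immediate.

(c) Let $\mathfrak{a}$ be the augmentation ideal of $C[[H_0]]$, and let $d = \dim_{\bbQ_p}\fh$. The graded ring of $C[[H_0]]$ is a polynomial ring in the symbols of $h_1 - 1, \ldots, h_d - 1$, where the $h_i$ are topological generators of $H_0$ \cite[Thm.~7.24]{DDMS}. Since $(h_i - 1)^{p^n}$ vanishes in $C[H_0/H_n]$, so does $\mathfrak{a}^{dp^n}$. Thus $A^{H_n} \subset A[\mathfrak{a}^{dp^n}]$.

By admissibility, some power $b^{c_0}$ with $c_0 \geq 1$ kills $A^{H_0} = A[\mathfrak{a}]$. It then maps $A[\mathfrak{a}^{i+1}]$ into $A[\mathfrak{a}^i]$ for every $i$. With $c := c_0d$, we find that $b^{cp^n}$ kills $A^{H_n}$ for every $n$. So the trivial character has type $(c, \lambda)$ for all $\lambda$. Given $\rho$, choose $g$ with $\val(gX) \geq \rho c$. Then $\{gX\}$ has type $(c, \rho c)$ by (a), and $\{X\}$ has type $(cp^j, \rho cp^j)$ for some $j$ by (b).
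\end{proof}

\subsubsection{Fourier transforms}
Local injectivity is used only in the next lemma.

\begin{lemma}\label{fourier}
Suppose $A|_{H_n}$ is injective, and let $\phi \in \End_{H_n}(A)$. There are finitely many measures $\mu_i \in C[[H_n]]$ with the following property. If $X \in \fX$ and $0 < \lambda \leq p^n\val(X)$, then $\phi$ annihilates $A_n(X, \lambda)$ if and only if
$$\val\Big( \int_{H_n} X(\log h)\, d\mu_i(h) \Big) \geq \lambda p^n \quad \textnormal{for all } i.$$
\end{lemma}

\begin{proof}
Since $H_n$ is pro-$p$ and $A$ is admissible, $A|_{H_n} \cong \cC^\infty(H_n, C)^{\oplus r}$ for some $r$. So $\phi$ is an $r \times r$ matrix of operators
$$f \longmapsto \Big( h \mapsto \int_{H_n} f(h'h)\, d\mu(h') \Big).$$
Take the $\mu_i$ to be the measures which occur. By \eqref{character}, $A_n(X, \lambda)$ consists of the functions $h \mapsto X(\log h)w$ with $w \in (\cO_\Omega/\fp_{\lambda p^n})^{\oplus r}$. On these, $\phi$ acts through the matrix formed by the integrals in the statement.
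\end{proof}

\subsection{Covers of discs}\label{discs}
Fix $E$ and a nonzero $t \in \bbB_1$ as in Subsection \ref{curve}. For rational $r \geq 0$, let $\bbD_r$ be the closed disc $\{\val(a) \geq -r\}$ over $\Omega^\sharp$, with coordinate $a$. Take the union of the rings of functions on the connected finite \'etale covers of $\bbD_r$, inside a fixed universal cover, and let $R_r^\sharp$ be its completion for the supremum norm. This algebra is perfectoid, and all its finite \'etale covers split (see \cite[\S 4]{Sch13} and \cite[Lem.~7.5]{Sch12}; the construction goes back to Colmez \cite{Col}). Let $R_r$ be its tilt.

By a \emph{point} $x$ of $R_r$ we mean a continuous $\Omega$-algebra map $R_r \to \Omega$, or equivalently a continuous $\Omega^\sharp$-algebra map $R_r^\sharp \to \Omega^\sharp$. We have $\val(f(x)) = \val(f^\sharp(x))$ for $f \in R_r$. Every $\Omega^\sharp$-point of a finite cover in the tower lifts to a point of $R_r$.

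\begin{lemma}\label{threecircles}
Let $f \in R_r^\circ$ and $\eta > 0$. Suppose $\val(f(x)) \geq \eta$ for all points $x$ with $\val(a(x)) \geq r$. Then $\val(f(x)) \geq \eta/2$ for all points $x$ with $\val(a(x)) \geq 0$.
\end{lemma}

\begin{proof}
Choose a function $f'$ on a finite cover in the tower such that $f' - f^\sharp$ has valuation at least $\eta$ everywhere. It suffices to treat $f'$. Write its characteristic polynomial over $\bbD_r$ as $T^q + c_1T^{q-1} + \cdots + c_q$, with $c_k = \sum_i c_{k,i}a^i$. Up to sign, $c_k$ is the $k$-th elementary symmetric function of the values of $f'$ on a fiber. Hence $\val(c_k) \geq 0$ on $\bbD_r$, and $\val(c_k) \geq k\eta$ on the disc $\{\val(a) \geq r\}$. That is,
$$\val(c_{k,i}) - ir \geq 0 \quad \textnormal{and} \quad \val(c_{k,i}) + ir \geq k\eta.$$
Adding these gives $\val(c_{k,i}) \geq k\eta/2$. So over any $a$ with $\val(a) \geq 0$, all roots of the polynomial have valuation at least $\eta/2$.
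\end{proof}

\subsection{Gauge transformations}\label{gauge}
We now fix the following data:
\begin{itemize}
\item a unipotent $E$-group $\mathbf{V}$, with Lie algebra $\mathfrak{v}$, and a continuous homomorphism $\mathbf{V}(E) \to H$;
\item a finite-dimensional algebraic representation $W$ of $\mathbf{V}$ over $E$;
\item a $\mathbf{V}(E)$-invariant pairing $\langle -, - \rangle : \fh \times W \to E$, which is $\bbQ_p$-linear in $\fh$ and $E$-linear in $W$.
\end{itemize}
Tensor products with the $\bbB_k(R)$ are taken over $E$. An element $e \in W \otimes \bbB_1(R)$ defines a continuous homomorphism
$$X_e : \fh \longrightarrow 1 + R^{\circ\circ}, \qquad X_e(Y) := \psi(\langle Y, e \rangle).$$
This is functorial in $R$. For $R = \Omega$ it gives a $\mathbf{V}(E)$-equivariant map $W \otimes \bbB_1 \to \fX$.

\begin{thm}\label{liouville}
Let $e \in W \otimes \bbB_1$ and $\nu \in \mathfrak{v} \otimes t^{-1}\bbB_1$. Suppose that $\nu^ie \in W \otimes \bbB_1$ for all $i \geq 0$, and put $e' := \exp(\nu)e$. If $X_e$ is null, then $X_{e'}$ is null.
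\end{thm}

\begin{proof}
\emph{Step 1: a family over the affine line.} Let $R$ be a perfectoid $\Omega$-algebra and let $a \in R^\sharp$. Call $g \in \mathbf{V}(\bbB_{\mathrm{e}}(R))$ a \emph{gauge for $a$} if
$$g\exp(-\tilde{a}\nu) \in \mathbf{V}(\bbB_\dR^+(R)),$$
where $\tilde{a} \in \bbB_\dR^+(R)$ is a lift of $a$. The choice of lift is irrelevant, because $\nu$ has at most a simple pole. The notion is functorial in $R$, and has the following properties.
\begin{enumerate}
\item[(i)] Gauges exist over each $R_r$. Indeed, \eqref{fundamental} and induction along a central series of $\mathbf{V}$ give $\mathbf{V}(\bbB_\dR(R_r)) = \mathbf{V}(\bbB_\dR^+(R_r))\,\mathbf{V}(\bbB_{\mathrm{e}}(R_r))$.
\item[(ii)] If $g$ and $g'$ are gauges for $a$, then $g'g^{-1}$ has no pole, so it lies in $\mathbf{V}(\bbB_0(R))$.
\item[(iii)] If $g$ is a gauge, then $ge \in W \otimes \bbB_1(R)$. Indeed, $\exp(\tilde{a}\nu)e = \sum_i \tilde{a}^i\nu^ie/i!$ has no pole by hypothesis, so neither does $ge$.
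\item[(iv)] Over $\Omega$, the identity is a gauge for $0$, and $\exp(\nu)$ is a gauge for $1$.
\end{enumerate}

\emph{Step 2: a small disc.} Fix $\rho > 0$. Since $X_e$ is null, Lemma \ref{types}(a) gives an $m_1$ such that
$$\Sigma := \{X \in \fX : \val(XX_e^{-1}) \geq \rho m_1\}$$
has type $(m_1, \rho m_1)$. Note that $\val$ is bounded below on $\Sigma$ by a positive constant.

Let $g_0$ be a gauge over $R_0$ for the coordinate $a$, and let $x_0$ be a point of $R_0$ above $a = 0$. By (ii) and (iv) we have $g_0(x_0) \in \mathbf{V}(E)$, so we may assume $g_0(x_0) = 1$. As $Y$ runs over a basis of $\Lambda$, the finitely many functions
$$f_Y := X_{g_0e}(Y)X_e(Y)^{-1} - 1 \in R_0^\circ$$
vanish at $x_0$. Approximate the $f_Y^\sharp$, up to valuation $\rho m_1$, by functions on a finite cover in the tower. This cover is a local isomorphism near the image of $x_0$. We conclude that there is a rational $r > 0$ such that every $a$ with $\val(a) \geq r$ lies below a point $x'$ of $R_0$ with $X_{g_0(x')e} \in \Sigma$.

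\emph{Step 3: a large disc.} For this $r$, let $g$ be a gauge over $R_r$ for the coordinate $a$. The fiber product of $\mathrm{Spa}(R_r^\sharp)$ and $\mathrm{Spa}(R_0^\sharp)$ over $\bbD_r$ is pro-finite-\'etale over $\mathrm{Spa}(R_0^\sharp)$. It is therefore affinoid perfectoid, and in particular quasi-compact. Apply (ii) and Lemma \ref{ff}(a) to the two gauges on it. We obtain a compact set $\cK \subset \mathbf{V}(E)$ such that $g(x)g_0(x')^{-1} \in \cK$ whenever $x$ and $x'$ lie above the same $a$. By Step 2,
\begin{equation}\label{smalldisc}
X_{g(x)e} \in \cK\Sigma \quad \textnormal{for every point $x$ of $R_r$ with } \val(a(x)) \geq r.
\end{equation}
By Lemma \ref{types}(b), the set $\cK\Sigma$ has type $(m, \rho m)$ for some $m$, and $\val$ is bounded below on it by a positive constant. The integer $m$ depends on $\cK$, but the ratio $\rho$ is unchanged.

\emph{Step 4: three circles.} Fix a point $x_1$ of $R_r$ above $a = 1$. Let $n$ be so large that $A|_{H_n}$ is injective, that $b^{mp^n}$ kills $A_n(X, \rho m)$ for all $X \in \cK\Sigma$, and that $\rho m \leq p^n\val(X)$ for all $X \in \cK\Sigma \cup \{X_{g(x_1)e}\}$. Let $\mu_i$ be the measures attached to $b^{mp^n}$ by Lemma \ref{fourier}, and put
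$$f_i := \int_{H_n} X_{ge}(\log h)\, d\mu_i(h) \in R_r^\circ.$$
The integral makes sense because the integrand is a continuous function with values in the complete $C$-algebra $R_r^\circ$. It commutes with evaluation at points.

By \eqref{smalldisc} and Lemma \ref{fourier}, we have $\val(f_i(x)) \geq \rho mp^n$ whenever $\val(a(x)) \geq r$. Lemma \ref{threecircles} gives $\val(f_i(x_1)) \geq \rho mp^n/2$. By Lemma \ref{fourier} again, $b^{mp^n}$ kills $A_n(X_{g(x_1)e}, \rho m/2)$. This holds for all large $n$, so $\{X_{g(x_1)e}\}$ has type $(m, \rho m/2)$.

By (ii) and (iv), $X_{e'}$ is a $\mathbf{V}(E)$-translate of $X_{g(x_1)e}$. Hence $\{X_{e'}\}$ has type $(m', \rho m'/2)$ for some $m'$. As $\rho$ was arbitrary, $X_{e'}$ is null.
\end{proof}

\section{Groups which are not quasi-split}\label{sec:nonqs}

\subsection{Semisimple rank one}\label{subsec:rankone}
Let $\mathbf{M}$ be a standard Levi subgroup of $\mathbf{G}$ of semisimple $F$-rank one, and suppose that its unique isotropic $F$-simple factor is not quasi-split. The simply connected cover of this factor is $\mathrm{Res}_{E/F}\mathbf{L}$, where $E/F$ is finite and $\mathbf{L}$ is an absolutely almost simple $E$-group of rank one, not quasi-split. Its Lie algebra $\fl$ is a direct factor of $\mathrm{Lie}(M)$, and decomposes as an $E$-vector space into
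$$\fl = \fu^- \oplus \fl_0 \oplus \fu,$$
where $\fl_0 = \fl \cap \mathrm{Lie}(Z)$, $\fu = \mathrm{Lie}(U_M)$, and $\fu^-$ is the opposite nilradical. We use the notation of Section \ref{sec:liouville} with $H = M$.

\begin{propn}\label{nullchar}
There exist $X \in \fX$ and $Y \in \Lambda \cap \mathrm{Lie}(Z)$ such that:
\begin{enumerate}
\item[(a)] $X$ is trivial on $\fu$;
\item[(b)] $X(Y) \neq 1$;
\item[(c)] $X$ is null for every admissible, locally injective $M$-representation $A$ and every locally nilpotent $b \in \End_M(A)$.
\end{enumerate}
\end{propn}

\begin{proof}
In Subsection \ref{gauge}, take $\mathbf{V} \subset \mathbf{L}$ to be the unipotent subgroup with Lie algebra $\fu^-$, and take $W = \fl$. Define the pairing by projecting $\mathrm{Lie}(M)$ to $\fl$ and applying the Killing form of $\fl$ over $E$. Proposition \ref{matrices} below provides $t$, $e$ and $\nu$ satisfying the hypotheses of Theorem \ref{liouville}, with
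$$e \in \fu \otimes \bbB_1, \qquad e' \in \xi + \fu \otimes \bbB_1, \qquad 0 \neq \xi \in \fl_0 \otimes \bbB_1.$$
Put $X := X_{e'}$. Since $\fu$ is orthogonal to $\fl_0 \oplus \fu$, property (a) holds, and $X(Y) = \psi(\langle Y, \xi \rangle)$ for $Y \in \mathrm{Lie}(Z)$. The Killing form is nondegenerate on $\fl_0$, so Lemma \ref{ff}(b) gives a $Y \in \fl_0$ with $X(Y) \neq 1$. As $1 + \Omega^{\circ\circ}$ is torsion-free, we may multiply $Y$ by a power of $p$ to put it in $\Lambda$. This gives (b).

Choose $g \in S$ whose eigenvalues on $\fu$ are positive powers of $p$. Then $\val(g^kX_e) \to \infty$ as $k \to \infty$. So $X_e$ is null by Lemma \ref{types}(c), and $X$ is null by Theorem \ref{liouville}.
\end{proof}

Take any $X$ and $Y$ as in the proposition, and put $\gamma := \exp(Y) \in Z$. Let $\Gamma \subset Z$ be a discrete cocompact subgroup centralized by $\gamma$. Then $\Delta := \Gamma U_M$ is a closed cocompact subgroup of $M$ normalized by $\gamma$. Hence
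$$\tau := \cC^\infty(\Delta \backslash M, C)$$
is an admissible $M$-representation, and $(\beta f)(g) := f(\gamma^{-1}g) - f(g)$ defines an endomorphism $\beta$ of $\tau$.

\begin{thm}\label{rankone}
Let $A$ be an admissible, locally injective $M$-representation, and let $b \in \End_M(A)$. If $\varphi : \tau \to A$ is $M$-equivariant and $\varphi \circ \beta = b \circ \varphi$, then $\varphi = 0$.
\end{thm}

\begin{proof}
Choose a compact set $\cK$ with $M = \Delta\cK$, and choose $j$ for it as in Lemma \ref{types}(b). For $q$ a power of $p$ we have $(\beta^qf)(g) = f(\gamma^{-q}g) - f(g)$, and
\begin{equation}\label{conj}
g^{-1}\gamma^{-q}g = \exp(-q\Ad(g)^{-1}Y) \in H_n \qquad \textnormal{for } g \in \cK,\ q = p^{n+j}.
\end{equation}
So $\beta^{p^{n+j}}$ kills $\tau^{H_n}$, and $\beta$ is locally nilpotent. By admissibility $b$ is locally finite. The Fitting decomposition shows that the largest subrepresentation of $A$ on which $b$ is locally nilpotent is a direct summand. It contains the image of $\varphi$, so we may assume that $b$ is locally nilpotent.

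Suppose $\varphi \neq 0$, and fix $\rho > \val(X(Y) - 1)$. By Proposition \ref{nullchar}(c) and Lemma \ref{types}(b), the set $\{g^{-1}X : g \in \cK\}$ has type $(m, \rho m)$ for some $m$ divisible by $p^j$. Choose $n \geq j$ so large that:
\begin{itemize}
\item $b^{mp^n}$ kills $A_n(g^{-1}X, \rho m)$ for all $g \in \cK$;
\item $\rho m \leq p^{n-j}\val(X)$;
\item $H_{n-j} \cap \Delta \subset U_M$, which is possible because $\Gamma$ is discrete;
\item $\varphi$ is nonzero on $\tau^{H_n}$.
\end{itemize}
By the last condition, there is a $g \in \cK$ such that $\varphi$ does not kill the characteristic function $f_0$ of $\Delta gH_n$.

By \eqref{character}, the formula $\chi(h) := X(\Ad(g)\log h)$ defines a smooth character $\chi : H_n \to (\cO_\Omega/\fp_{\rho mp^n})^\times$. If $h \in H_n \cap g^{-1}\Delta g$, then $ghg^{-1} \in U_M$, so $\Ad(g)\log h \in \fu$ and $\chi(h) = 1$. Thus there is a function $f \in \tau \otimes_C \cO_\Omega/\fp_{\rho mp^n}$, supported on $\Delta gH_n$, with
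$$f(\delta gh) = \chi(h) \qquad (\delta \in \Delta,\ h \in H_n).$$
The group $H_n$ acts on $f$ through $\chi$. Hence $\varphi(f) \in A_n(g^{-1}X, \rho m)$, and $b^{mp^n}\varphi(f) = 0$.

On the other hand, \eqref{conj} shows that $\beta^qf = (X(Y)^{-q} - 1)f = (X(Y)^{-1} - 1)^qf$ for $q = p^{n+j}$. Since $q$ divides $mp^n$, we get
$$(X(Y)^{-1} - 1)^{mp^n}\varphi(f) = 0.$$
Modulo the maximal ideal of $\cO_\Omega$, the element $\varphi(f)$ is congruent to $\varphi(f_0) \neq 0$. As $A \otimes_C \cO_\Omega/\fp_{\rho mp^n}$ is free over $\cO_\Omega/\fp_{\rho mp^n}$, the annihilator of $\varphi(f)$ in $\cO_\Omega$ is exactly $\fp_{\rho mp^n}$. Therefore $\val(X(Y) - 1) \geq \rho$, contrary to the choice of $\rho$.
\end{proof}

\subsection{Higher rank}

\begin{proof}[Proof of Theorem \ref{main}]
Consider an isotropic, non-quasi-split $F$-simple factor of $\mathbf{G}$. Each connected component of its Tits index has both distinguished and non-distinguished vertices, and so has an adjacent pair with one of each kind. Let $\mathbf{P} = \mathbf{M} \ltimes \mathbf{N}$ be the standard parabolic subgroup whose Levi factor has, as its only relative simple root, the restriction of the distinguished vertex of such a pair. Then $\mathbf{M}$ is as in Subsection \ref{subsec:rankone}. Let $\gamma \in Z$ be the element chosen there.

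Since $\mathbf{G}$ has semisimple $F$-rank at least $2$, there is a cocharacter of $\mathbf{S}$ which is central in $\mathbf{M}$ but not in $\mathbf{G}$. Let $z$ be its value at a uniformizer. The valuation map $\omega : Z \to X_*(\mathbf{S}) \otimes \bbQ$ has compact open kernel, and its image is a lattice. The vectors $\omega(z_1), \ldots, \omega(z_s)$ are linearly independent and killed by all roots, whereas $\omega(z)$ is not killed by all roots. Choose $s_1, \ldots, s_k \in S$ whose images complete these $s + 1$ vectors to a basis, and set
$$\Gamma := \langle z_1, \ldots, z_s,\ z\gamma,\ s_1, \ldots, s_k \rangle.$$
The elements $z_i$, $z$, $s_i$ are central in $Z$, so $\Gamma$ is abelian and centralized by $\gamma$. Since $\omega(\gamma) = 0$, the map $\omega$ embeds $\Gamma$ with finite index into $\omega(Z)$. Hence $\Gamma$ is discrete and cocompact in $Z$.

Form $\tau$ and $\beta$ with this $\Gamma$. Then $\pi = \cC^\infty(\Gamma U \backslash G, C) \cong \Ind_P^G(\tau)$ is admissible, and the $z_i$ act trivially on it. As $z$ is central in $M$ and $z\gamma \in \Gamma$, we have
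$$(zf)(g) = f(zg) = f(\gamma^{-1}g) \qquad (f \in \tau,\ g \in M).$$
That is, $z - 1$ acts on $\tau$ as $\beta$.

Now let $A$ be an admissible, locally injective $G$-representation. By Lemma \ref{ord}, the $M$-representation $A' := \Ord_{P^-}^G(A)$ is admissible and locally injective, and $\Hom_G(\pi, A) \cong \Hom_M(\tau, A')$. Every $M$-equivariant map $\tau \to A'$ intertwines $\beta$ with $z - 1 \in \End_M(A')$, and so vanishes by Theorem \ref{rankone}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{$\GL_3(D)$}
We justify \eqref{explicit}. Take $M = \GL_2(D) \times D^\times$, $z = \diag(1, 1, \varpi)$ and $Y = \diag(Y_1, 0, 0)$, and let $\Lambda$ consist of the elements of $\mathrm{Lie}(M)$ with entries in $p^2\cO_D$. We are in case (1) of Appendix \ref{app}, with $E = F$. There $\xi = \diag(-y, y)$ for an arbitrary nonzero $y \in D \otimes \bbB_1$ of square zero, and $\langle Y, \xi \rangle$ is a fixed nonzero multiple of $\Trd(Y_1y)$.

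The $D^\times$-conjugates of the trace-zero part of $Y_1$ span the trace-zero subspace of $D$. After conjugating $y$, we may therefore assume $\Trd(Y_1y) \neq 0$. After multiplying $y$ by an element of $F^\times$, we may assume $X(Y) \neq 1$, by Lemma \ref{ff}(b). So $X$ and $Y$ satisfy Proposition \ref{nullchar}, and the proof of Theorem \ref{main} applies to the group \eqref{explicit}.

\subsection{Principal series}

\begin{proof}[Proof of Corollary \ref{nobound}]
Put $\sigma := \cC^\infty(\Gamma \backslash Z, C)$, so that $\pi \cong \Ind_B^G(\sigma)$. Since $Z$ is compact modulo its center, it has a neighborhood basis $Z_1 \supset Z_2 \supset \cdots$ of compact open normal subgroups. Let $\sigma_j := \sigma^{Z_j}$, which is finite-dimensional. Then $\pi$ is the increasing union of the $\pi_j := \Ind_B^G(\sigma_j)$, and $\dim_C \pi_j^{I_1} \leq \dim_C \pi^{I_1}$.

Suppose the conclusion fails for some $r$. Passing to a subsequence and decreasing $r$, we get embeddings $\iota_j : \pi_j \hookrightarrow A_j$ with $A_j|_{I_1} \cong J := \cC^\infty(I_1, C)^{\oplus r}$ for all $j$. Let $A$ be the space of smooth vectors in the ultraproduct of the $A_j$ along a nonprincipal ultrafilter. An open subgroup $K \subset I_1$ is topologically finitely generated, so $A^K$ is the ultraproduct of the $A_j^K$. This is $J^K$, because $J^K$ is a finite set. Hence $A|_{I_1} \cong J$, and $A$ is admissible and locally injective. The maps $\iota_j$ define an embedding $\pi \hookrightarrow A$, contradicting Theorem \ref{main}.
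\end{proof}

\subsection{Banach representations}
Let $F'/\bbQ_p$ be a finite extension with residue field $C$, and let $\mathbf{G}$ and $\Gamma$ be as in Theorem \ref{main}. Let $\Pi$ be an admissible unitary $F'$-Banach representation of $G$, with an invariant unit ball whose reduction is locally injective. An example is the space of continuous functions on $\Gamma' \backslash G$, for any cocompact lattice $\Gamma' \subset G$. Then every continuous equivariant map from the Banach space $\cC^0(\Gamma U \backslash G, F')$ to $\Pi$ is zero. Indeed, a nonzero map could be scaled so as to preserve the unit balls and have nonzero reduction, which Theorem \ref{main} excludes.

\appendix

\section{}\label{app}

Here we construct the sections used in Proposition \ref{nullchar}. Products are computed after extending scalars to the fraction field of $\bigoplus_k \bbB_k$.

\subsection{Nilpotent sections}

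\begin{lemma}\label{nilp}
Let $D \neq E$ be a central division algebra over $E$. There is a nonzero $y \in D \otimes \bbB_1$ with $y^2 = 0$.
\end{lemma}

\begin{proof}
We use the classification of vector bundles on $\cX_\Omega$ \cite[\S 8.2]{FF}. Every bundle is a direct sum of stable bundles $\cO(\mu)$, with $\mu \in \bbQ$, and $\Hom(\cO(\mu), \cO(\mu')) \neq 0$ if and only if $\mu \leq \mu'$. Moreover $D \cong \End(\mathcal{E})$ for some $\mathcal{E} = \cO(k/d)$ with $0 < k < d$ coprime. The map $D \otimes \cO \to \mathcal{E}nd(\mathcal{E})$ is a homomorphism between Azumaya algebras of the same rank, hence an isomorphism. So $D \otimes \bbB_1 = \Hom(\mathcal{E}, \mathcal{E}(1))$.

Choose a nonzero section $\cO \to \mathcal{E}$. Its image is saturated, since $\mathcal{E}$ contains no line bundle of positive degree. The quotient $\mathcal{Q}$ has rank $d - 1$ and degree $k \leq d - 1$. It therefore has a stable summand of slope at most $1$, and admits a nonzero map to $\cO(1)$. Take $y$ to be the composition $\mathcal{E} \to \mathcal{Q} \to \cO(1) \to \mathcal{E}(1)$.
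\end{proof}

Being nilpotent, $y$ lies in $D^0 \otimes \bbB_1$, where $D^0$ is the kernel of the reduced trace. Suppose $D$ is a quaternion algebra, and let $0 \neq \theta \in D^0$. The conjugates of $\theta$ span $D^0$, so after conjugating $y$ by an element of $D^\times$ we may assume
\begin{equation}\label{quat}
t := \Trd(\theta y) = \theta y + y\theta \neq 0, \qquad \textnormal{and then} \qquad y\theta y = ty.
\end{equation}

\subsection{Groups of rank one}

\begin{propn}\label{matrices}
Let $\fl = \fu^- \oplus \fl_0 \oplus \fu$ be as in Subsection \ref{subsec:rankone}. There exist a nonzero $t \in \bbB_1$, an $e \in \fu \otimes \bbB_1$ and a $\nu \in \fu^- \otimes t^{-1}\bbB_1$ such that $\ad(\nu)^ie \in (\fl_0 \oplus \fu) \otimes \bbB_1$ for all $i$, and such that the component $\xi$ of $\exp(\ad\nu)e$ in $\fl_0 \otimes \bbB_1$ is nonzero.
\end{propn}

\begin{proof}
By Tits's classification (\cite[Table II]{Tits}; see also \cite{Car}), $\mathbf{L}$ is isogenous to one of the following groups:
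\begin{enumerate}
\item $\mathbf{SL}_2(D)$, for a central division algebra $D \neq E$;
\item the special unitary group of a hermitian form of Witt index one and dimension $2$ or $3$, over the quaternion division algebra $D$ with its standard involution;
\item the special unitary group of a skew-hermitian form of Witt index one and dimension $3$, $4$ or $5$, over the same algebra.
\end{enumerate}
Through the exceptional isogenies, this list includes the non-quasi-split groups $\mathbf{SO}_6$ in (1), $\mathbf{SO}_5$ in (2), and $\mathbf{SU}_4$ in (3). Minimal parabolic subgroups with a Levi factor form a single conjugacy class, so we may use the standard ones. In each case we compute $\exp(a\nu)\,e\exp(-a\nu) = \sum_i a^i\ad(\nu)^ie/i!$ for a central variable $a$. We let $y$ be as in Lemma \ref{nilp} and put $w := y/t$.

\emph{Case (1).} Let $t \in \bbB_1$ be any nonzero element. Since $y^2 = 0$, we have
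$$e := \begin{pmatrix} 0 & t \\ 0 & 0 \end{pmatrix}, \qquad \nu := \begin{pmatrix} 0 & 0 \\ w & 0 \end{pmatrix}, \qquad \exp(a\nu)\,e\exp(-a\nu) = \begin{pmatrix} -ay & t \\ 0 & ay \end{pmatrix}.$$

\emph{Case (2).} We work in the subalgebra attached to a hyperbolic plane, with Gram matrix $\left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$. Its off-diagonal entries range over $D^0$. Choose $\theta$, $y$, $t$ as in \eqref{quat}, and put $c := y\theta - \theta y \in D^0 \otimes \bbB_1$. Then $cw = y$, $wc = -y$ and $wcw = 0$. Hence
$$e := \begin{pmatrix} 0 & c \\ 0 & 0 \end{pmatrix}, \qquad \nu := \begin{pmatrix} 0 & 0 \\ w & 0 \end{pmatrix}, \qquad \exp(a\nu)\,e\exp(-a\nu) = \begin{pmatrix} -ay & c \\ 0 & -ay \end{pmatrix}.$$

\emph{Case (3).} We work in the subalgebra attached to the orthogonal sum of a hyperbolic plane and an anisotropic line. This has the Gram matrix $J$ below, for some nonzero $\theta \in D^0$. Choose $y$ and $t$ as in \eqref{quat} for this $\theta$, and put
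$$J := \begin{pmatrix} 0 & 0 & 1 \\ 0 & \theta & 0 \\ -1 & 0 & 0 \end{pmatrix}, \qquad e := \begin{pmatrix} 0 & 0 & t \\ 0 & 0 & 0 \\ 0 & 0 & 0 \end{pmatrix}, \qquad \nu := \begin{pmatrix} 0 & 0 & 0 \\ w & 0 & 0 \\ 0 & w\theta & 0 \end{pmatrix}.$$
A matrix $T$ lies in the subalgebra if and only if $JT$ is hermitian. This holds for $e$, and it holds for $\nu$ because $\overline{\theta w} = w\theta$. By \eqref{quat} we have $w\theta w = w$. So the first column of $\exp(a\nu)$ has entries $1$, $aw$, $a^2w/2$, and the last row of $\exp(-a\nu)$ has entries $a^2w/2$, $-aw\theta$, $1$. Using $w^2 = 0$, we get
$$\exp(a\nu)\,e\exp(-a\nu) = \begin{pmatrix} a^2y/2 & -ay\theta & t \\ 0 & 0 & ay \\ 0 & 0 & a^2y/2 \end{pmatrix}.$$

In all three cases, the coefficient of each power of $a$ is upper triangular with entries in $D \otimes \bbB_1$, and the diagonal part at $a = 1$ is nonzero.
\end{proof}

\end{document}
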